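\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}

\title{A short proof that a stochastic algorithm finds generalized means on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Arnaudon and Miclo on the convergence of their annealing algorithm to the generalized means of a probability measure on a compact Riemannian manifold. The hypotheses are unchanged: the cost is only continuous, the measure and the initial law are arbitrary, and the cooling constant is any number above the critical depth. The argument bounds the transition operators between the $\LL^2$ spaces of the instantaneous Gibbs measures, through the backward equation. The energy of the jumps then has a favorable sign and can be discarded, and no regularity of the marginal densities is needed. A rough Poincar\'e inequality is enough, and its proof is included.
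\end{abstract}

{\small
\noindent\textbf{Keywords:} generalized means, simulated annealing, homogenization, backward equation, Gibbs measures, Poincar\'e inequality.

\smallskip
\noindent\textbf{MSC2020:} first: 60D05, secondary: 58J65, 60J76, 90C26.
}

\section{Introduction}

This note gives a short proof of the main theorem of Arnaudon and Miclo \cite{AM14}. The theorem says that a Brownian motion, kicked more and more often by independent samples from a probability measure $\nu$, finds the generalized means of $\nu$.

Gradient methods compute means on manifolds when the functional to be minimized has a single well, see e.g.\ \cite{Le,ADPY}. To handle several wells, Arnaudon and Miclo combined simulated annealing with homogenization. They used a diffusion in \cite{AMa}, a process with jumps on the circle in \cite{AMb}, and a process with jumps on any compact manifold in \cite{AM14}. Gadat, Gavra and Risser \cite{GGR} adapted the idea to metric graphs. They analyze a variant with continuous paths, because of the regularity problems caused by jumps. We know of no proof of the theorem of \cite{AM14} other than the original one.

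\medskip
Here is the setting. The Riemannian manifold $M$ is compact, connected and without boundary, with dimension $d$ and volume measure $\lambda$. Given a probability measure $\nu$ on $M$ and a continuous cost $\kappa:M\times M\to\RR$, put
\[
U(x):=\int\kappa(x,y)\,\nu(dy).
\]
The generalized means of $\nu$ form the set $\cM$ of global minimizers of $U$. The cost is smoothed by the heat semigroup $H_\delta:=e^{\delta\Delta/2}$:
\[
\kappa_\delta(\cdot,y):=H_\delta[\kappa(\cdot,y)],\qquad
U_\delta:=\int\kappa_\delta(\cdot,y)\,\nu(dy)=H_\delta U .
\]
Since $U$ is continuous, $U_\delta\to U$ uniformly as $\delta\to0$.

The algorithm $X=(X_t)_{t\ge0}$ depends on three schemes $\alpha_t>0$, $\beta_t\ge0$ and $\delta_t>0$. Consider the vector field
\[
D_{t,y}:=-\frac{\beta_t}{2}\nabla\kappa_{\delta_t}(\cdot,y),
\]
and let $\Phi_{t,y}:M\to M$ be its flow run for a duration $\alpha_t$, with $t$ and $y$ frozen. (In \cite{AM14} this map is written $\phi_{\delta_t}(\alpha_t\beta_t,\cdot,y)$.) Take independent samples $(Y_n)_{n\in\NN}$ from $\nu$, and an independent Poisson process of intensity $1/\alpha_t$. At the $n$th Poisson time $\tau$, the process jumps from $X_{\tau-}$ to $\Phi_{\tau,Y_n}(X_{\tau-})$. Between these times it is a Brownian motion, driven independently of the rest. Its generator at time $t$ is therefore
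\begin{equation}\label{L}
L_t:=\frac12\Delta+J_t,\qquad
J_tg:=\frac1{\alpha_t}\int(g\circ\Phi_{t,y}-g)\,\nu(dy).
\end{equation}
We write $m_t$ for the law of $X_t$, $P_{s,t}f(x):=\EE[f(X_t)\,|\,X_s=x]$ for the transition operators, and $m[f]$ for the integral of $f$ against a measure $m$.

Let $U(x,y)$ be the infimum, over continuous paths from $x$ to $y$, of the maximum of $U$ along the path. The critical depth is
\begin{equation}\label{b}
b(U):=\sup_{x,y\in M}\big(U(x,y)-U(x)-U(y)\big)+\min_MU\ \ge\ 0 .
\end{equation}

\begin{theo}[Arnaudon and Miclo \cite{AM14}]\label{t1}
Let $c>b(U)$ and
\begin{equation}\label{schemes}
\alpha_t:=\frac1{1+t},\qquad\beta_t:=\frac{\ln(1+t)}{c},\qquad\delta_t:=\frac1{\ln(2+t)} .
\end{equation}
Then, for every initial law $m_0$ and every neighborhood $\cN$ of $\cM$,
\[
\lim_{t\to+\infty}m_t[\cN]=1 .
\]
\end{theo}

As in \cite{AM14}, the process is compared with the Gibbs measures
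\[
\mu_t(dx):=Z_t^{-1}e^{-V_t(x)}\lambda(dx),\qquad V_t:=\beta_tU_{\delta_t},
\]
where $Z_t$ normalizes the mass to one. We show that, for some fixed time $T$, the operators $P_{T,t}:\LL^2(\mu_t)\to\LL^2(\mu_T)$ are bounded uniformly in $t\ge T$. The theorem follows because $\mu_t$ concentrates on $\cM$.

The original proof establishes that $m_t/\mu_t-1$ tends to zero in $\LL^2(\mu_t)$. Theorem~\ref{t1} does not assert this, and we do not prove it. Our route differs in three ways.
\begin{itemize}
\item The estimate of the difference between the Dirichlet forms of the jump process and of the Langevin diffusion (Lemma 7 of \cite{AM14}) disappears. It is replaced by the pointwise inequality $L_t(u^2)-2uL_tu\ge|\nabla u|^2$.
\item Only smooth solutions of the backward equation are differentiated. So we do not need the regularity of the densities of the $m_t$, for which \cite{AM14} refers to the appendix of \cite{AMb}.
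\item The approximate invariance of $\mu_t$, which is the idea of Proposition 4 of \cite{AM14}, comes from two integrations by parts. The adjoint of $L_t$ and the expansion of the Jacobian of the jumps are not needed.
\end{itemize}
The only external tools are Sobolev's embedding, the Poincar\'e inequality on a small ball and It\^o's formula.

Several ideas come from earlier work. That a bound in $\LL^2$ suffices for annealing goes back to Holley and Stroock \cite{HS} and to Holley, Kusuoka and Stroock \cite{HKS}. The computation proving Proposition~\ref{main} is closest to one of Eberle and Marinelli \cite[Section 3]{EM}, who bound Feynman--Kac propagators of reversible finite chains by differentiating along the backward equation, centering and completing a square. Here it is applied to a non-reversible generator whose invariant measure is unknown. Lemma~\ref{poincare} is a weak form of the spectral gap estimate of \cite{HKS}. We prove it by the classical chaining of balls, which is used for a similar purpose in \cite{WZ}.

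\medskip
Section~\ref{reg} shows that $\mu_t$ is almost invariant and justifies the backward equation. Section~\ref{proof} contains the $\LL^2$ bound and deduces the theorem. From now on the schemes are those of \eqref{schemes}.

\section{Regularity and approximate invariance}\label{reg}

The letter $C$ denotes constants that may change from line to line. For $t\ge3$, we write $\tO(z)$ for a quantity whose absolute value is at most $C(\ln t)^kz$, where $C$ and $k$ depend only on $M$, $\kappa$ and $c$.

Fix an integer $j$ with $2j>3+d/2$. By Sobolev's embedding and the spectral theorem,
\begin{equation}\label{heat}
\|H_\delta h\|_{C^3}\le C\|(1-\Delta)^jH_\delta h\|_{\LL^2(\lambda)}\le C(1+\delta^{-j})\|h\|_{\LL^2(\lambda)} .
\end{equation}
Since $\partial_tV_t=\beta_t'U_{\delta_t}+\frac12\beta_t\delta_t'\Delta U_{\delta_t}$, it follows that, uniformly in $y$,
\begin{equation}\label{bounds}
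\|D_{t,y}\|_{C^2}=\tO(1),\qquad\|V_t\|_{C^3}=\tO(1),\qquad\|\partial_tV_t\|_\infty=\tO(1/t).
\end{equation}

The failure of $(\mu_t)$ to solve the forward equation is measured by the linear form
\[
R_t[g]:=\partial_t\big(\mu_t[g]\big)-\mu_t[L_tg],\qquad g\in C^2(M).
\]
It vanishes on constant functions, and it is small:

\begin{lem}\label{inv}
There are $C$ and $k$ such that, with $\epsilon_t:=C(\ln t)^k/t$,
\[
\forall\,t\ge3,\ \forall\,g\in C^2(M),\qquad|R_t[g]|\le\epsilon_t\,\mu_t[|g|].
\]
\end{lem}

\begin{proof}
By \eqref{bounds}, $\partial_t(\mu_t[g])=\mu_t[(\mu_t[\partial_tV_t]-\partial_tV_t)g]=\tO(1/t)\,\mu_t[|g|]$.

To treat $\mu_t[L_tg]$, fix $t$ and $y$. View $D:=D_{t,y}$ as a derivation, and let $(\theta_r)_{r\in\RR}$ be its flow. Integration by parts gives
\[
\forall\,h\in C^1(M),\qquad\mu_t[Dh]=\mu_t[wh],\qquad\text{where }w:=DV_t-\operatorname{div}D .
\]
By \eqref{bounds}, both $w$ and $Dw$ are $\tO(1)$. Set $g_r:=g\circ\theta_r$ and $G(r):=\mu_t[g_r]$. Since $\partial_rg_r=Dg_r$,
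\[
G'(r)=\mu_t[wg_r],\qquad G''(r)=\mu_t[w\,Dg_r]=\mu_t[(w^2-Dw)g_r].
\]
Applied to a smooth $h\ge0$, the first identity and Gr\"onwall's lemma give $\mu_t[h\circ\theta_r]\le e^{r\|w\|_\infty}\mu_t[h]$ for $r\ge0$. By uniform approximation this also holds for $h=|g|$. As $\alpha_t\|w\|_\infty$ is bounded, we get $G''(r)=\tO(1)\,\mu_t[|g|]$ for $r\in[0,\alpha_t]$. Taylor's formula then yields
\[
\frac{\mu_t[g\circ\Phi_{t,y}-g]}{\alpha_t}=\frac{G(\alpha_t)-G(0)}{\alpha_t}=\mu_t[D_{t,y}g]+\tO(1/t)\,\mu_t[|g|].
\]
Integrate in $y$. Because $\int D_{t,y}\,\nu(dy)=-\frac12\nabla V_t$,
\[
\mu_t[L_tg]=\frac12\mu_t\big[\Delta g-\langle\nabla V_t,\nabla g\rangle\big]+\tO(1/t)\,\mu_t[|g|],
\]
and the first term on the right is zero by integration by parts.
\end{proof}

The backward equation holds in the classical sense, since $L_t$ is a bounded perturbation of $\frac12\Delta$:

\begin{lem}\label{back}
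Let $f\in C^\infty(M)$ and $t>0$. The map $s\mapsto u_s:=P_{s,t}f$ is $C^1$ from $[0,t]$ to $C^2(M)$, and $\partial_su_s=-L_su_s$.
\end{lem}

\begin{proof}
Fix an integer $\ell>4+d/2$. The diffeomorphism $\Phi_{s,y}$ depends continuously on $(s,y)\in[0,t]\times M$ in the $C^\infty$ topology. So $(J_s)_{s\in[0,t]}$ is a uniformly bounded, strongly continuous family of operators on the Sobolev space $W^{\ell,2}(M)$, on which $(H_r)_{r\ge0}$ is a strongly continuous semigroup. Picard iteration gives a continuous solution $v:[0,t]\to W^{\ell,2}(M)$ of
\[
v_s=H_{t-s}f+\int_s^tH_{r-s}J_rv_r\,dr .
\]
This solution is $C^1$ with values in $W^{\ell-2,2}(M)\subset C^2(M)$, with $\partial_sv_s=-L_sv_s$ and $v_t=f$. By It\^o's formula, $v_s(X_s)$ is a martingale, whatever the starting time and point. Hence $v=u$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{proof}

The theorem rests on the following bound.

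\begin{pro}\label{main}
There are $T\ge3$ and $C$ such that
\[
\forall\,t\ge T,\ \forall\,f\in C^\infty(M),\qquad\mu_T[(P_{T,t}f)^2]\le C\,\mu_t[f^2].
\]
\end{pro}

The assumption $c>b(U)$ enters only through the next lemma.

\begin{lem}\label{poincare}
There are $a\in(0,1)$, $T\ge3$ and $C$ such that, with $K_t:=Ct^a$,
\[
\forall\,t\ge T,\ \forall\,g\in C^1(M),\qquad\Var(g,\mu_t)\le K_t\,\mu_t[|\nabla g|^2].
\]
\end{lem}

\begin{proof}
Write $b:=b(U)$. Choose $\eta>0$ with $a:=(b+4\eta)/c<1$, and $T\ge3$ with $\|U_{\delta_t}-U\|_\infty\le\eta$ for $t\ge T$.

By a ball we mean an open geodesic ball of radius less than the injectivity radius. On a ball $B$ we have the usual Poincar\'e inequality $\|g-g_B\|_{\LL^2(B)}\le C_B\|\nabla g\|_{\LL^2(B)}$, where $g_B$ is the average of $g$ over $B$, and averages and norms refer to $\lambda$. If two balls $B$ and $B'$ meet, the triangle inequality in $\LL^2(B\cap B')$ then gives $|g_B-g_{B'}|\le C_{B,B'}\|\nabla g\|_{\LL^2(B\cup B')}$.

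Fix $x_0\in\cM$ and a ball $B_0$ around $x_0$ on which $U<U(x_0)+\eta$. Let $x\in M$. The open set $\Omega_x:=\{U<U(x)+b+\eta\}$ contains $B_0$. It also contains a path from $x_0$ to $x$, because $U(x_0,x)\le U(x)+b$ by \eqref{b}. Choose a ball $B_x\subset\Omega_x$ around $x$ on which $U>U(x)-\eta$. Covering the path, we join $B_0$ to $B_x$ by a finite chain of balls in $\Omega_x$, each meeting the next. The two inequalities above give
\[
\int_{B_x}(g-g_{B_0})^2\,d\lambda\le C_x\int_{\Omega_x}|\nabla g|^2\,d\lambda ,
\]
with $C_x$ independent of $g$. For $t\ge T$ we have $U_{\delta_t}\ge U(x)-2\eta$ on $B_x$ and $U_{\delta_t}\le U(x)+b+2\eta$ on $\Omega_x$. Therefore
\[
\int_{B_x}(g-g_{B_0})^2\,d\mu_t\le C_xe^{(b+4\eta)\beta_t}\mu_t[|\nabla g|^2]=C_x(1+t)^a\mu_t[|\nabla g|^2].
\]
Finitely many of the $B_x$ cover $M$. Sum over them and use $\Var(g,\mu_t)\le\mu_t[(g-g_{B_0})^2]$.
\end{proof}

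\begin{proof}[Proof of Proposition \ref{main}]
Take $T$ from Lemma~\ref{poincare}. For $s\in[T,t]$, set
\[
u_s:=P_{s,t}f,\qquad\bar u_s:=\mu_s[u_s],\qquad Q_s:=\mu_s[u_s^2],\qquad\sigma_s:=\sqrt{\Var(u_s,\mu_s)} .
\]
From \eqref{L}, for any $u\in C^2(M)$,
\[
L_s(u^2)-2uL_su=|\nabla u|^2+\frac1{\alpha_s}\int(u\circ\Phi_{s,y}-u)^2\,\nu(dy)\ \ge\ |\nabla u|^2 .
\]
So Lemma~\ref{back}, the definition of $R_s$ and Lemma~\ref{poincare} give
\[
Q_s'=\mu_s\big[L_s(u_s^2)-2u_sL_su_s\big]+R_s[u_s^2]\ \ge\ \frac{\sigma_s^2}{K_s}+R_s[u_s^2].
\]
Since $R_s$ vanishes on constants, Lemma~\ref{inv} and the Cauchy--Schwarz inequality give
\[
|R_s[u_s^2]|=|R_s[u_s^2-\bar u_s^2]|\le\epsilon_s\,\mu_s\big[|u_s-\bar u_s|\,|u_s+\bar u_s|\big]\le2\epsilon_s\sigma_s\sqrt{Q_s}.
\]
Completing the square in $\sigma_s$, we obtain
\[
Q_s'\ \ge\ \frac{\sigma_s^2}{K_s}-2\epsilon_s\sigma_s\sqrt{Q_s}\ \ge\ -K_s\epsilon_s^2\,Q_s .
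\]
Hence $Q_T\le Q_t\exp\big(\int_T^\infty K_s\epsilon_s^2\,ds\big)$, where $Q_t=\mu_t[f^2]$. The integral is finite, because $K_s\epsilon_s^2=Cs^{a-2}(\ln s)^{2k}$ and $a<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose a smooth $f:M\to[0,1]$ that equals $1$ outside $\cN$ and vanishes near $\cM$. There is $\gamma>0$ such that $U\ge\min U+4\gamma$ on the support of $f$. As soon as $\|U_{\delta_t}-U\|_\infty\le\gamma$, comparison with the non-empty open set $\{U<\min U+\gamma\}$ gives
\begin{equation}\label{laplace}
\mu_t[f^2]\le\frac{\lambda(M)}{\lambda(U<\min U+\gamma)}\,e^{-\gamma\beta_t}.
\end{equation}
By Proposition~\ref{main}, $P_{T,t}f$ thus tends to $0$ in $\LL^2(\mu_T)$, and so in $\lambda$-measure, as $t\to+\infty$.

The law $m_T$ is absolutely continuous with respect to $\lambda$. Indeed, let $\tau$ be the last Poisson time in $[0,T]$, or $0$ if there is none. Almost surely $\tau<T$, and given $(\tau,X_\tau)$ the point $X_T$ is the position of a Brownian motion after time $T-\tau$. So $P_{T,t}f$ also tends to $0$ in $m_T$-measure. Since $0\le P_{T,t}f\le1$, bounded convergence gives
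\[
1-m_t[\cN]\ \le\ m_t[f]\ =\ m_T[P_{T,t}f]\ \longrightarrow\ 0 .\qedhere
\]
\end{proof}

\begin{rem}
The convergence is in fact polynomial and uniform in $m_0$. Condition on the samples and on the Poisson times in $[0,T]$, and let $n$ be the number of these times. The transition operator from time $0$ to time $T$ becomes a product of $n+1$ heat operators and $n$ compositions with maps $\Phi_{s,y}$. All these factors are contractions for the uniform norm, and their norms on $\LL^2(\lambda)$ are at most some constant $A\ge1$. One of the heat operators runs for a time at least $T/(n+1)$. Applying \eqref{heat} to it and averaging, we get
\[
|m_T[g]|\le C\,\EE\big[A^{2n}(n+1)^j\big]\,\|g\|_{\LL^2(\lambda)}
\]
for continuous $g$, and the expectation is finite because $n$ is a Poisson variable. With $g=P_{T,t}f$, Proposition~\ref{main} and \eqref{laplace} give $1-m_t[\cN]\le Ct^{-\gamma/(2c)}$ for all $t\ge1$, with $C$ independent of $m_0$.
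\end{rem}

\end{document}
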